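\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\col}{\colon}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ar}{\overrightarrow{E}}
\newcommand{\hb}{{\bar h}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Qb}{\overline{\mathcal Q}_{g,n}}
\newcommand{\Sgn}{\overline{\mathcal S}_{g,n}}
\newcommand{\Mb}{\overline{\mathcal M}_{g,n}}
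\newcommand{\Jb}{\overline{\mathcal J}_{\mu,g,n}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\setcounter{tocdepth}{1}

\title{Quasistable spin curves via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Pacini and Taboada determined the points, the boundary strata and the
tropical counterpart of the closure of the locus of theta characteristics in
the Esteves universal Jacobian. We give a short proof of their three theorems.
The quasistable limit of a family is obtained from Cornalba's limit by a single
twist, whose coefficients are distances in a graph. The same distances define
the tropical refinement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\mc S_{g,n}$ be the space of smooth $n$-pointed curves of genus $g$ with a
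theta characteristic. Its classical compactification is Cornalba's space $\Sgn$
of stable spin curves \cite{Co}, which Jarvis recast in terms of torsion-free
sheaves \cite{J1,J2}. Caporaso, Melo and Pacini \cite{CMP} described the strata
of $\Sgn$ and built the corresponding cone complex $S^\trop_{g,n}$.

A second compactification is the closure $\Qb$ of $\mc S_{g,n}$ in the
universal Jacobian $\Jb$ of quasistable sheaves of degree $g-1$ \cite{Es,Me}.
Abreu, Pacini and Taboada \cite{APT} introduced it and proved three theorems
about it, each by its own method. Their tropical theorem is deduced from a
comparison of two universal tropical Jacobians, based on \cite{AAPT}. Their
description of the points of $\Qb$ uses results on twisters and roots from
\cite{EM,CCC}. Their stratification needs a factorization of specializations
into elementary ones, two inductions on the number of nodes, and a dimension
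estimate. We know of no other proof of these theorems.

In this paper we replace all these steps by an elementary lemma on shortest
paths (Lemma~\ref{lem:paths}) and one computation at a node
(Lemma~\ref{lem:twist}). No result of \cite{APT} is assumed. We do use the
standard properties of $\Jb$ and $\Sgn$ stated in Sections~\ref{sec:jac}
and~\ref{sec:spin}. These include the irreducibility of Cornalba's strata,
which \cite{APT} also takes from \cite{CMP}.

Several of the ingredients are well known. Orientations describe semistable
multidegrees of degree $g-1$ in \cite{Be}, and rooted orientations index strata
of compactified Jacobians in \cite{CC}. Zharkov \cite{Zh} constructed tropical
theta characteristics from distance functions. Changing lengths by a potential
to make them nonnegative is a familiar device in network algorithms \cite{Jo}.
Our modules at a node are those of Faltings \cite{Fa}, and we rescale their
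parameters by the torus action studied in \cite{CKV}. A twist in the direction
opposite to ours, towards Cornalba's limit, controls parities in
\cite[Proposition 7.14]{APT}.

\subsection{Outline of the results}

The combinatorial objects of \cite{APT} are the spin quasistable root-graphs
$\gamma=(\Gamma,\E,D,s)$. Here $D$ is a quasistable divisor on a subdivision
$\Gamma^\E$ of a stable graph, $s$ is a sign function, and
\begin{equation}\label{eq:root}
2D+\Div(\phi)=K_{\Gamma^\E}
\end{equation}
for an acyclic flow $\phi$. They form a poset $\mc{SPQ}_{g,n}$ and index the
cones of a generalized cone complex $Q^\trop_{g,n}$. We first rewrite $\gamma$
as a spin graph $(\Gamma,P,s)$ together with an acyclic set $A$ of oriented
edges of $\Gamma/P$, along which every vertex can be reached from the first
leg. The next statement is Theorem~\ref{thm:A}.

\begin{thma}
There is a refinement $Q^\trop_{g,n}\ra S^\trop_{g,n}$. It subdivides the cone
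of metrics on a spin graph $(\Gamma,P,s)$ according to which oriented edges of
$\Gamma/P$ lie on shortest paths from the first leg.
\end{thma}

Now write the points of $\Jb$ as pairs $(X,L)$, with $X$ a quasistable curve
and $L$ invertible of degree $-1$ on the exceptional components. If the
multidegree of $L$ satisfies \eqref{eq:root}, cutting $X$ at the nodes where
$\phi\ne0$ produces the \emph{$\phi$-subcurves} of $X$. The next statement is
Theorem~\ref{thm:B}.

\begin{thmb}
A geometric point $(X,L)$ of $\Jb$ lies in $\Qb$ if and only if its multidegree
satisfies \eqref{eq:root} and
\begin{equation}\label{eq:theta}
\Big(L|_Z\big(-\textstyle\sum p\big)\Big)^{\otimes2}\cong\omega_Z
\end{equation}
for each $\phi$-subcurve $Z$. The sum is over the nodes given by oriented edges
which leave $Z$ and have $\phi=1$.
\end{thmb}

Let $\mc Q_\gamma$ be the locus of such points having type $\gamma$.

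\begin{thmc}
The loci $\mc Q_\gamma$, for $\gamma\in\mc{SPQ}_{g,n}$, are irreducible and
locally closed, and they partition $\Qb$. The closure of $\mc Q_\gamma$ is the
union of the $\mc Q_{\gamma'}$ with $\gamma'\ge\gamma$.
\end{thmc}

Here is the idea. A point of $\mc Q_\gamma$ is a stable spin curve whose sheaf
has been glued at the nodes in $A$. In a one-parameter family, each oriented
edge carries either a gluing constant or a smoothing parameter, and we take the
order of vanishing of this quantity as its length. Twisting Cornalba's limit by
a function $f$ on the vertices subtracts the coboundary of $f$ from the
lengths. If $f$ is the distance from the first leg, all lengths become
nonnegative. The new limit is glued along the edges of length zero, and it is
quasistable. This computes the closure of $\mc Q_\gamma$ for every $\gamma$ at
once. Theorem B is the case of a graph without edges.

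Theorem~\ref{thm:C} is the full form of Theorem C. It also gives the
codimensions, the boundary divisors, the duality with $Q^\trop_{g,n}$, and the
locus where each component of $\Qb$ is finite over $\Mb$. For the odd
component, the last assertion corrects a detail in \cite{APT}; see
Remark~\ref{rem:binary}.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic different
from $2$, and we fix $g\ge2$ and $n\ge1$.

\subsection{Graphs}

Graphs are connected, weighted, and may have legs. An \emph{arrow} is an
oriented edge, and $\Ar(\Gamma)$ is the set of arrows of $\Gamma$. An arrow $h$
has a source $h^-$, a target $h^+$ and a reverse $\hb$. It \emph{enters} a set
of vertices $W$ if $h^+\in W$ and $h^-\notin W$. A \emph{walk} is a sequence of
consecutive arrows; closed walks are nonempty. The canonical divisor is
$K_\Gamma(v)=2w(v)-2+\deg(v)$, where legs do not count in $\deg(v)$. For a
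contraction $\Gamma'\ra\Gamma$ we regard $E(\Gamma)$ as a subset of
$E(\Gamma')$. The weight of a vertex of $\Gamma$ is the genus of its preimage.

A \emph{flow} is a function $\phi\col\Ar(\Gamma)\ra\Z$ with
$\phi(\hb)=-\phi(h)$. Its divisor is $\Div(\phi)(v)=\sum_{h^+=v}\phi(h)$. It is
\emph{acyclic} if it vanishes on every closed walk on which it is nonnegative.

A \emph{spin graph} $(\Gamma,P,s)$ consists of a stable graph $\Gamma$, a set
of edges $P$ having even degree at each vertex, and a \emph{sign function}
$s\col V(\Gamma/P)\ra\Z/2\Z$, required to vanish at the vertices of weight
zero. Its parity is $\sum_us(u)$. We always write
\[
G=\Gamma/P,\qquad G'=\Gamma'/P',
\]
and we let $v_0\in V(\Gamma)$ and $u_0\in V(G)$ be the vertices carrying the
first leg. A \emph{contraction} $(\Gamma',P',s')\ra(\Gamma,P,s)$ is a
contraction $\Gamma'\ra\Gamma$ such that $P=P'\cap E(\Gamma)$ and $s$ is the
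sum of $s'$ over the fibers of the induced contraction $G'\ra G$.

\subsection{Shortest paths}

A set $A\subset\Ar(G)$ is \emph{acyclic} if it contains no closed walk.
Equivalently, some function $V(G)\ra\Z$ increases strictly along every arrow of
$A$. In particular, $A$ then contains no loop and no pair $h,\hb$. The set $A$
is \emph{rooted} if every vertex can be reached from $u_0$ by a walk in $A$.

\begin{Lem}\label{lem:paths}
Give each arrow $h$ of $G$ a length $\ell_h\in\R\cup\{\infty\}$. Assume that
closed walks have positive length, and that every vertex can be reached from
$u_0$ by a walk of finite length. Then there is a unique $f\col V(G)\ra\R$ such
that
\begin{equation}\label{eq:pot}
f(u_0)=0,\qquad f(h^+)-f(h^-)\le\ell_h\quad\text{for all }h\in\Ar(G),
\end{equation}
and such that the set $A(\ell)$ of arrows giving equality is rooted. The set
$A(\ell)$ is acyclic, and $f$ is integer valued if the finite lengths are
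integers.
\end{Lem}

\begin{proof}
Let $d(u)$ be the least length of a walk from $u_0$ to $u$. It exists, since we
may discard walks that repeat a vertex. The function $d$ satisfies
\eqref{eq:pot}, with equality along shortest walks. For any $f$ as in the
statement, summing \eqref{eq:pot} along a shortest walk gives $f\le d$, and
summing along a walk in the equality set gives $f\ge d$. Finally, a closed walk
in $A(\ell)$ would have length zero.
\end{proof}

\section{Root-graphs and orientations}

We begin with the definitions of \cite[Section 4]{APT}. Let $\Gamma$ be a
stable graph of genus $g$ with $n$ legs. For $\E\subset E(\Gamma)$, the graph
$\Gamma^\E$ is obtained by splitting each edge of $\E$ into two \emph{halves}
at a new \emph{exceptional} vertex of weight zero. Let $D$ be a divisor of
degree $g-1$ on $\Gamma^\E$ with value $-1$ at the exceptional vertices. For
$W\subset V(\Gamma^\E)$, put
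\[
\beta_D(W)=\sum_{v\in W}\Big(D(v)-\frac{K_{\Gamma^\E}(v)}2\Big)
+\frac{\#\{h\mid h\text{ enters }W\}}2.
\]
Then $D$ is \emph{semistable} if $\beta_D\ge0$. It is \emph{quasistable} if
moreover $\beta_D(W)>0$ for each proper subset $W$ containing $v_0$.

The triple $(\Gamma,\E,D)$ is a \emph{root-graph} if \eqref{eq:root} holds for
an acyclic flow $\phi$. In the semistable case we will see that $\phi$ is
unique and that its zero set $P$ lies in $E(\Gamma)$. A \emph{spin} root-graph
has in addition a sign function on $\Gamma/P$.

A \emph{specialization} $(\Gamma',\E',D',s')\ge(\Gamma,\E,D,s)$ consists of a
contraction $\iota\col\Gamma'\ra\Gamma$ with $\E\subset\E'$, and a lift
$\wh\iota\col\Gamma'^{\E'}\ra\Gamma^\E$. The lift contracts everything over the
edges contracted by $\iota$, and one half of each edge in
$(\E'\cap E(\Gamma))\setminus\E$. One requires that $D',\phi',s'$ push forward
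to $D,\phi,s$.

\begin{Def}
An \emph{oriented spin graph} is a tuple $\gamma=(\Gamma,P,s,A)$, where
$(\Gamma,P,s)$ is a spin graph of genus $g$ with $n$ legs and $A\subset\Ar(G)$
is acyclic. It is \emph{rooted} if $A$ is. We attach to $\gamma$:
\begin{itemize}
\item the set $\E$ of edges of $G$ underlying no arrow of $A$;
\item the flow $\phi$ on $\Gamma^\E$ which is $0$ on $P$, and $1$ on $A$ and on
the arrows with exceptional target;
\item the divisor $D=(K_{\Gamma^\E}-\Div(\phi))/2$.
\end{itemize}
\end{Def}

\begin{Prop}\label{prop:dict}
The flow of a semistable root-graph is unique, and
$\gamma\mapsto(\Gamma,\E,D,s)$ is a bijection from oriented spin graphs to spin
semistable root-graphs. Under this bijection:
\begin{enumerate}
\item $D$ is quasistable if and only if $A$ is rooted;
\item the specializations $\gamma'\ge\gamma$ are the contractions of spin
graphs such that $A'\cap\Ar(G)\subset A$.
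\end{enumerate}
\end{Prop}

\begin{proof}
We first bound the flow, arguing as in \cite[Lemmas 4.5 and 4.6]{APT}. For any
root-graph, \eqref{eq:root} gives
\begin{equation}\label{eq:beta}
2\beta_D(W)=\sum_{h\text{ enters }W}(1-\phi(h)).
\end{equation}
Let $W_v$ be the set of vertices reachable from $v$ along arrows with
$\phi\ge0$. Every arrow entering $W_v$ has $\phi\ge1$. If $\phi(h)>0$, then $h$
enters $W_{h^+}$, because $\phi$ is acyclic. So \eqref{eq:beta} shows that $D$
is semistable if and only if $|\phi|\le1$.

Assume that this holds, and let $\psi\ne\phi$ be another acyclic solution of
\eqref{eq:root}. Since $\Div(\phi-\psi)=0$, there is a closed walk on which
$\phi>\psi$. Both flows take values in $\{0,\pm1\}$, so $\phi\ge0\ge\psi$ on
this walk. By acyclicity both vanish on it, which is absurd.

At an exceptional vertex we have $\Div(\phi)=2$, so both incoming arrows have
$\phi=1$. Hence $\phi$ is determined by its zero set $P\subset E(\Gamma)$ and
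by the set $A$ of unsubdivided arrows with $\phi=1$. As the exceptional
vertices are sinks, $\phi$ is acyclic if and only if $A$ is acyclic in $G$. At
$v\in V(\Gamma)$, the value of $K_{\Gamma^\E}-\Div(\phi)$ is congruent modulo
$2$ to the degree of $P$ at $v$. So $D$ is integral if and only if $P$ has even
degrees. This proves the bijection.

By \eqref{eq:beta}, $\beta_D(W)=0$ if and only if $W\supset W_v$ for all
$v\in W$. Thus $D$ is quasistable if and only if $W_{v_0}=V(\Gamma^\E)$, which
gives (1).

For (2), the condition on $D$ follows from the one on $\phi$, since contraction
commutes with $K$ and $\Div$. The condition on $\phi$ can be checked on each
$e\in E(\Gamma)$. If $e\notin\E'$, it says that $\phi=\phi'$ on $e$. If
$e\in\E'$, we may keep both halves, and then $e\in\E$. Or we may keep only the
half at the source of an arrow $h$ of $e$, and then $h\in A$. So a suitable
lift $\wh\iota$ exists exactly when $P=P'\cap E(\Gamma)$ and
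$A'\cap\Ar(G)\subset A$, and it is then unique.
\end{proof}

From now on we view $\mc{SPQ}_{g,n}$ as the poset of isomorphism classes of
rooted oriented spin graphs. For $\gamma\in\mc{SPQ}_{g,n}$ we put
\[
b(\gamma)=\#A-\#V(G)+1.
\]
This is the first Betti number of the connected spanning subgraph of $G$ given
by $A$. It is denoted $b_1(\E,D)$ in \cite{APT}.

\section{The tropical refinement}

The complex $S^\trop_{g,n}$ is the colimit, over spin graphs and their
contractions, of the cones of edge lengths
$\kappa_{(\Gamma,P,s)}=\R^{E(\Gamma)}_{\ge0}$. For an oriented spin graph
$\gamma$, let $\lambda_\gamma\subset\R^{E(\Gamma^\E)}_{\ge0}$ be the cone of
lengths $x$ such that $\sum\phi(h)x_h=0$ along every cycle. The complex
$Q^\trop_{g,n}$ is the colimit of the $\lambda_\gamma$ with $\gamma$ rooted.
The symbols $\kappa^\circ$ and $\lambda^\circ$ denote the subsets where all
coordinates are positive.

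A specialization $\gamma'\ge\gamma$ identifies $\lambda_\gamma$ with the face
of $\lambda_{\gamma'}$ where the contracted edges have length zero. Conversely,
take $x\in\lambda_{\gamma'}$ and contract its edges of length zero. The flow
stays acyclic because of the equations along cycles, and reachability from
$v_0$ is preserved. So $x\in\lambda^\circ_\gamma$ for a specialization
$\gamma'\ge\gamma$, with $\gamma$ rooted if $\gamma'$ is. The points of
$Q^\trop_{g,n}$ are therefore the isomorphism classes of pairs $(\gamma,x)$
with $\gamma$ rooted and $x\in\lambda^\circ_\gamma$.

Adding the lengths of the two halves of each edge gives integral linear maps
$\lambda_\gamma\ra\kappa_{(\Gamma,P,s)}$, written $x\mapsto\ell$. They commute
with specializations, so they define a morphism
$\rho\col Q^\trop_{g,n}\ra S^\trop_{g,n}$.

\begin{Thm}\label{thm:A}
The morphism $\rho$ is a refinement, that is, it is bijective. For rooted
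$\gamma$, the cone $\lambda_\gamma$ has dimension $\#E(\Gamma)-b(\gamma)$ and
embeds in $\kappa_{(\Gamma,P,s)}$. Moreover
\[
\kappa^\circ_{(\Gamma,P,s)}=\coprod_A\lambda^\circ_{(\Gamma,P,s,A)}
\qquad\text{and}\qquad
\kappa_{(\Gamma,P,s)}=\coprod_{(\Gamma,P,s,\emptyset)\ge\gamma}
\lambda^\circ_\gamma,
\]
where the first union is over the rooted acyclic subsets of $\Ar(G)$, and the
second is over the specializations with rooted target.
\end{Thm}

\begin{proof}
The equations of $\lambda_\gamma$ say that $\phi(h)x_h=f(h^+)-f(h^-)$ for a
function $f$ on $V(\Gamma^\E)$ with $f(v_0)=0$. This function is constant along
$P$, so it induces a function on $V(G)$. If $h$ is an arrow of $e\in\E$, the
halves of $e$ have lengths $\frac12\big(\ell_e\pm(f(h^+)-f(h^-))\big)$. Give
both arrows of each edge $e$ the length $\ell_e$. We obtain a linear
identification
\[
\lambda_\gamma=\big\{(\ell,f)\in\R^{E(\Gamma)}_{\ge0}\times\R^{V(G)}\ \big|\
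\text{\eqref{eq:pot} holds, with equality on }A\big\}.
\]
In $\lambda^\circ_\gamma$, all $\ell_e$ are positive and equality holds only on
$A$. This set is nonempty: choose $f$ increasing along $A$, and large lengths
for the remaining edges. The free parameters are $f$ and these remaining
lengths. Their number is $\#V(G)-1+\#E(\Gamma)-\#A$, as claimed.

Since $A$ is rooted, $\ell$ determines $f$, so $\lambda_\gamma$ embeds. By
Lemma~\ref{lem:paths}, a positive $\ell$ lies in $\lambda^\circ_\gamma$ if and
only if $A=A(\ell)$. This gives the first decomposition. The rule
$\ell\mapsto A(\ell)$ commutes with isomorphisms, so $\rho$ is bijective. For
the second decomposition, apply the first to each face of
$\kappa_{(\Gamma,P,s)}$ and use Proposition~\ref{prop:dict}(2).
\end{proof}

\begin{Rem}
This is \cite[Theorem 6.9]{APT} in different notation. There, a spin graph is
recorded as the ``polystable'' root-graph $(\Gamma,P,s,\emptyset)$, and the
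operation $\mathrm{pol}$ forgets $A$. The cone $\kappa_{(\Gamma,P,s)}$ is
presented as $\lambda_{(\Gamma,P,s,\emptyset)}$ modulo the space of pairs
$(0,f)$. In that presentation $\rho$ is induced by the face inclusions
$\lambda_\gamma\subset\lambda_{(\Gamma,P,s,\emptyset)}$.
\end{Rem}

\section{Moduli of quasistable spin curves}

\subsection{The universal Jacobian}\label{sec:jac}

Let $\mu$ be the canonical polarization of degree $g-1$. The stack $\Jb$
parametrizes stable pointed curves $C$ with a torsion-free rank-$1$ sheaf $I$
which is $\mu$-quasistable with respect to the first marked point. It is a
Deligne--Mumford stack, proper (in particular separated) over $\Mb$
\cite{Es,Me}.

We recall the usual translation into invertible sheaves. Let $\Gamma$ be the
dual graph of $C$, let $\E$ be the set of nodes where a torsion-free rank-$1$
sheaf $I$ is not invertible, and let $C_\E$ be the normalization of $C$ at
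$\E$. Then $I$ is the direct image of a unique invertible sheaf $N$ on $C_\E$.
Join the two points over each $e\in\E$ by an \emph{exceptional} $\mathbb P^1$,
to get a curve $X$ with dual graph $\Gamma^\E$. Let $L$ be an invertible sheaf
on $X$ of degree $-1$ on the exceptional components, such that
\begin{equation}\label{eq:N}
N=L|_{C_\E}(-\text{the points over }\E).
\end{equation}
The pairs $(C,I)$ and $(X,L)$ determine each other up to isomorphism. The sheaf
$I$ is the direct image of $L$, and it is quasistable if and only if the
multidegree $D$ of $L$ is \cite[Theorems 3.1 and 4.1]{EP}.

Suppose that $(\Gamma,\E,D)$ is a quasistable root-graph, given by $(P,A)$. Let
$Z_u$, for $u\in V(G)$, be the connected components of the normalization of $C$
at the nodes outside $P$. An arrow $h$ of $G$ determines a point
$p_h\in Z_{h^-}$ over its node. Since $A$ contains no loop, the
$\phi$-subcurves of $X$ are the $Z_u$ and the exceptional components. Condition
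\eqref{eq:theta} always holds on the exceptional components. By \eqref{eq:N},
on $Z_u$ it says that
\begin{equation}\label{eq:thetau}
\theta_u:=N|_{Z_u}\Big(-\sum_{h\in A,\ h^-=u}p_h\Big)
\end{equation}
is a theta characteristic.

\begin{Def}
If $(\Gamma,\E,D)$ is a quasistable root-graph and every $\theta_u$ is a theta
characteristic, then $(X,L)$ is a \emph{quasistable spin curve}. Its
\emph{type} is $(\Gamma,P,s,A)$, where $s(u)=h^0(\theta_u)\bmod2$. We let
$\mc Q_\gamma\subset\Jb$ be the locus of quasistable spin curves of type
$\gamma$.
\end{Def}

The loci $\mc Q_\gamma$ are disjoint by Proposition~\ref{prop:dict}. We have
not yet shown that they lie in $\Qb$.

\subsection{Stable spin curves and their gluings}\label{sec:spin}

A \emph{stable spin curve} with spin graph $(\Gamma,P,s)$ is a pair $(C,F)$.
Here $C$ is a stable pointed curve with dual graph $\Gamma$, and $F$ is the
direct image of theta characteristics $\theta_u$ of parity $s(u)$ on the curves
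$Z_u$. Put $R=k[[t]]$ and $K=k((t))$. We use the following known facts, which
hold whenever $2g-2+n>0$.

\begin{itemize}
\item[(S1)] Stable spin curves are the geometric points of a proper
Deligne--Mumford stack $\Sgn$. Its universal curve carries a flat family of
torsion-free rank-$1$ sheaves with fibers $F$ (\cite{Co}, \cite{J1},
\cite[Section 2]{J2}).

\item[(S2)] The base of the universal deformation of $(C,F)$ is a power series
ring, whose variables include one variable $\tau_e$ for each $e\in E(\Gamma)$.
At a node $e\in P$, the curve has equation $zz'=\tau_e$ and the sheaf is
invertible. At a node $e\notin P$ with arrows $h,\hb$, the curve has formal
equation $z_hz_\hb=\tau_e^2$, and the completed stalk of the sheaf is presented
by generators $\xi_h,\xi_\hb$ and relations
\[
z_h\xi_\hb=\tau_e\xi_h,\qquad z_\hb\xi_h=\tau_e\xi_\hb
\]
(\cite{Co}, \cite[Section 2]{J2}).

\item[(S3)] In a family over $R$, the spin graph of the geometric generic fiber
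is the contraction of the special one along the edges with $\tau_e\ne0$ (see
\cite[Section 3]{CMP}). For the signs, this is the invariance of the parity
under deformation \cite{Co}, applied after normalizing the family at the nodes
$e\notin P$ with $\tau_e=0$.

\item[(S4)] If $P=E(\Gamma)$, the locus of stable spin curves with spin graph
$(\Gamma,P,s)$ is irreducible \cite[Theorem 4.2.4]{CMP}. It maps with finite
fibers onto the stratum $\mc M_\Gamma$ of $\Mb$.
\end{itemize}

Let $(C,F)$ be a stable spin curve. For each arrow $h$ of $G$, fix a formal
parameter $z_h$ and a generator $\xi_h$ of $\theta_{h^-}$ at $p_h$, both
extended by zero to the other branch of the node. When a deformation is given,
we use the ones induced by (S2). Let $c=(c_h)_{h\in\Ar(G)}$ be scalars with
$c_hc_\hb=0$. We define $F(c)$ as the sheaf of rational sections of $F$ which
equals $F$ away from the nodes in $E(G)$, and whose completed stalk at such a
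node is generated by
\begin{equation}\label{eq:glue}
\xi_h+c_\hb\,\frac{\xi_\hb}{z_\hb}
\qquad\text{and}\qquad
\xi_\hb+c_h\,\frac{\xi_h}{z_h}.
\end{equation}
The same definition works over any field over which the $p_h$ are rational. The
\emph{support} of $c$ is the set of arrows with $c_h\ne0$.

\begin{Lem}\label{lem:glue}
Let $\gamma=(\Gamma,P,s,A)\in\mc{SPQ}_{g,n}$.
\begin{enumerate}
\item The geometric points of $\mc Q_\gamma$ are the pairs $(C,F(c))$, where
$(C,F)$ has spin graph $(\Gamma,P,s)$ and $c$ has support $A$.
\item $\mc Q_\gamma$ is the image of an irreducible stack $\mc T_\gamma$ of
finite type. It maps onto $\mc M_\Gamma$ with all fibers of dimension
$b(\gamma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $c_h=c_\hb=0$, then \eqref{eq:glue} generates the stalk of $F$. If
$c_h\ne0$, the second element of \eqref{eq:glue} is a free generator. In that
case $\theta_{h^+}$ is glued to $\theta_{h^-}(p_h)$ by the isomorphism
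\begin{equation}\label{eq:lines}
\theta_{h^+}|_{p_\hb}\ra\theta_{h^-}(p_h)|_{p_h},\qquad
\xi_\hb\mapsto c_h\xi_h/z_h,
\end{equation}
and every isomorphism between these lines occurs. So the sheaves $F(c)$ with
$c$ of support $A$ are the direct images of all the invertible sheaves $N$ on
$C_\E$ satisfying \eqref{eq:thetau}. For such an $N$, the degree of $L$ at
$v\in V(\Gamma)$ is half the canonical degree of $\coprod Z_u$ at $v$, plus the
number of arrows with source $v$ and $\phi=1$. This number is $D(v)$, which
proves (1).

For $u\in V(G)$, mark $Z_u$ with its original marked points and its points
$p_h$. Let $\mc S_u$ be the locus in (S4) given by its dual graph and the sign
$s(u)$. Let $\mc T_\gamma\ra\prod_u\mc S_u$ be the $\mathbb G_m^A$-torsor of
isomorphisms between the lines in \eqref{eq:lines}, for $h\in A$. It is
irreducible by (S4). Gluing defines a morphism $\mc T_\gamma\ra\Jb$, whose
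image is $\mc Q_\gamma$ by (1). Over any $C\in\mc M_\Gamma$, the set of choices
for $(\theta_u)$ is finite and nonempty. For each choice, the sheaves $N$ form
a torsor under the kernel of $\Pic(C_\E)\ra\prod_u\Pic(Z_u)$, which is a torus
of dimension $b(\gamma)$.
\end{proof}

The next lemma describes the effect of a twist on the gluing constants. In a
family over $R$, we call $e\in E(G)$ \emph{persistent} if $\tau_e=0$. The
persistent nodes extend to sections, and they give the nodes of the generic
fiber at which the spin sheaf is not invertible.

\begin{Lem}\label{lem:twist}
Let $(\mc C,\mc F)$ be a family of stable spin curves over $R$, whose special
fiber $(C,F)$ has spin graph $(\Gamma,P,s)$. Let $a\in K^{\Ar(G)}$ be such
that, for each $e\in E(G)$ with arrows $h,\hb$,
\[
a_h=a_\hb=\tau_e\ \text{ if }\tau_e\ne0,\qquad
a_ha_\hb=0\ \text{ if }\tau_e=0.
\]
Let $f\col V(G)\ra\Z$ be such that $b_h:=t^{f(h^-)-f(h^+)}a_h$ lies in $R$ for
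every $h$. Then there is an $R$-flat coherent sheaf $\mc I$ on $\mc C$ with
\[
\mc I_K\cong\mc F_K(a)\qquad\text{and}\qquad\mc I|_C\cong F(b(0)).
\]
Here $\mc F_K(a)$ is formed using the entries of $a$ at the persistent nodes.
\end{Lem}

\begin{proof}
We have $b_hb_\hb=\tau_e^2\in tR$, so $F(b(0))$ is defined. We construct
$\mc I$ as a sheaf of rational sections of $\mc F$.

Let $\mc C^\circ\subset\mc C$ be the complement of the nodes of $C$ in $E(G)$.
For $u\in V(G)$, let $U_u\subset\mc C^\circ$ be the complement of the
persistent sections and of the components of $C$ not coming from $Z_u$. The
open sets $\mc C_K$ and $U_u$ cover $\mc C^\circ$. Put $\mc I=\mc F_K(a)$ on
$\mc C_K$, and $\mc I=t^{-f(u)}\mc F$ on $U_u$. On the overlaps, all these
sheaves equal $\mc F_K$.

Now fix $e\in E(G)$, with completed local ring
$O=R[[z_h,z_\hb]]/(z_hz_\hb-\tau_e^2)$. For each of the two arrows $h$ of $e$,
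put
\[
\eta_h=
\begin{cases}
t^{-f(h^-)}\,\xi_h&\text{if }\tau_e\ne0,\\
t^{-f(h^-)}\,(\xi_h+a_\hb\,\xi_\hb/z_\hb)&\text{if }\tau_e=0,
\end{cases}
\]
and let $M=O\eta_h+O\eta_\hb$. In both cases, (S2) and the assumption on $a$
give
\begin{equation}\label{eq:rel}
z_h\eta_\hb=b_h\eta_h,\qquad z_\hb\eta_h=b_\hb\eta_\hb.
\end{equation}
Where $t$ is invertible, $M$ agrees with $\mc F_K(a)$ by \eqref{eq:glue}. Where
$z_h$ is invertible, \eqref{eq:rel} shows that $M$ is generated by
$\eta_h=t^{-f(h^-)}\xi_h$, so it agrees with $t^{-f(h^-)}\mc F$. The same holds
for $\hb$. Thus $M$ agrees with $\mc I$ on the punctured spectrum of $O$. A
coherent sheaf off a closed point and a finite module over the completed local
ring, identified on the punctured spectrum, glue to a coherent sheaf
\cite[Tag 05E5]{St}. So $\mc I$ extends to $\mc C$ with completed stalks $M$.

Put $z=z_h+z_\hb$, so that $O$ is free over $R[[z]]$ with basis $1,z_h$. We
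have $z_h\eta_\hb=b_h\eta_h$ and $z_h\eta_h=z\eta_h-b_\hb\eta_\hb$. Hence
$\eta_h,\eta_\hb$ generate $M$ over $R[[z]]$. Since $M$ has rank $2$ over this
domain, they form a basis. Therefore $\mc I$ is $R$-flat and $\mc I|_C$ is
torsion-free.

Multiplication by $t^{f(u)}$ on each $U_u$ identifies $\mc I|_C$ with $F$ on
$C\cap\mc C^\circ$. Being torsion-free, $\mc I|_C$ becomes a sheaf of rational
sections of $F$. The generator $\eta_\hb$ becomes $\xi_\hb$ on the branch of
$p_\hb$. By \eqref{eq:rel}, it becomes $b_h(0)\xi_h/z_h$ on the other branch.
The case of $\eta_h$ is symmetric. These are the generators \eqref{eq:glue} of
$F(b(0))$.
\end{proof}

\begin{Exa}
Suppose that $G$ has two vertices joined by edges $e_1,\dots,e_\delta$, and
that the generic fiber is smooth. Take $f(u_0)=0$, and let $f$ have the value
$m=\min_i\ord(\tau_{e_i})$ at the other vertex. The limit is then glued at the
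nodes where the minimum is attained, with constants $(t^{-m}\tau_{e_i})(0)$. It
records the limit of $[\tau_{e_1}:\dots:\tau_{e_\delta}]$ in
$\mathbb P^{\delta-1}$.
\end{Exa}

\subsection{The stratification}

Theorems B and C both follow from the next proposition.

\begin{Prop}\label{prop:closure}
For each $\gamma\in\mc{SPQ}_{g,n}$, the closure of $\mc Q_\gamma$ in $\Jb$ is
$\coprod_{\gamma'\ge\gamma}\mc Q_{\gamma'}$.
\end{Prop}

\begin{proof}
Write $\gamma=(\Gamma,P,s,A)$. Both sides are constructible by
Lemma~\ref{lem:glue}, so it suffices to compare their $k$-points.

\smallskip
\emph{Step 1: every point $y$ of the closure lies in some $\mc Q_{\gamma'}$
with $\gamma'\ge\gamma$.}
Choose a map $\Spec R\ra\Jb$ with closed point $y$ whose generic point lifts to
$\mc T_\gamma$. This lift gives a stable spin curve over $K$. By (S1), after a
finite extension of $K$ it extends to a family $(\mc C,\mc F)$ over $R$. Let
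$(\Gamma',P',s')$ be the spin graph of the special fiber $(C,F)$. By (S3), it
contracts to $(\Gamma,P,s)$. The generic point of our map is
$(\mc C_K,\mc F_K(a))$, for some $a\in K^{\Ar(G)}$ with support $A$. Extend $a$
to $\Ar(G')$ by giving the value $\tau_e$ to both arrows of each contracted
edge $e$. Put
\[
\ell_h=\ord(a_h)\in\Z\cup\{\infty\}\qquad(h\in\Ar(G')).
\]

The arrows of finite length are those of $A$ and those of the contracted edges.
The latter have positive length. Since $A$ is rooted and the fibers of
$G'\ra G$ are connected, every vertex of $G'$ can be reached from the first leg
by a walk of finite length. Since $A$ is acyclic in $G$, a closed walk of
finite length uses only contracted edges, and so has positive length.

Lemma~\ref{lem:paths} now gives $f\col V(G')\ra\Z$ and a rooted acyclic set
$A'=A(\ell)$. The elements $b_h=t^{f(h^-)-f(h^+)}a_h$ lie in $R$, and $b(0)$
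has support $A'$. By Lemma~\ref{lem:twist}, $\mc F_K(a)$ has the flat limit
$F(b(0))$. By Lemma~\ref{lem:glue}, this limit is a point of
$\mc Q_{\gamma'}\subset\Jb$, where $\gamma'=(\Gamma',P',s',A')$. It equals $y$
because $\Jb$ is separated. Finally, the arrows of $A'$ have finite length, so
$A'\cap\Ar(G)\subset A$. Hence $\gamma'\ge\gamma$.

\smallskip
\emph{Step 2: if $\gamma'\ge\gamma$, every point $(C,F(c))$ of
$\mc Q_{\gamma'}$ lies in the closure.}
Choose $f\col V(G')\ra\Z$ strictly increasing along $A'$, and an integer $m$
larger than all the differences $|f(u)-f(v)|$. For $h\in A'$, put
\[
q_h=c_h\,t^{f(h^+)-f(h^-)}\in tR\setminus\{0\}.
\]
For $e\in E(\Gamma)$, put $\tau_e=0$. For an edge $e$ contracted by
$\Gamma'\ra\Gamma$, put $\tau_e=q_h$ if $e$ has an arrow $h\in A'$, and
$\tau_e=t^m$ otherwise. By (S2), there is a deformation $(\mc C,\mc F)$ of
$(C,F)$ over $R$ with these parameters. By (S3), its generic fiber has spin
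graph $(\Gamma,P,s)$.

Put $a_h=\tau_e$ on both arrows of each contracted edge $e$ of $G'$. For
$h\in\Ar(G)$, put
\[
a_h=q_h\ \text{ if }h\in A',\qquad
a_h=t^m\ \text{ if }h\in A\setminus A',\qquad
a_h=0\ \text{ if }h\notin A.
\]
These cases are disjoint since $A'\cap\Ar(G)\subset A$, and the restriction of
$a$ to $\Ar(G)$ has support $A$. For $h\in A'$, the element
$b_h=t^{f(h^-)-f(h^+)}a_h$ equals $c_h$. For $h\notin A'$, it is $0$, or
$t^{m+f(h^-)-f(h^+)}$, or $q_\hb^2/c_\hb$ with $\hb\in A'$. All of these lie in
$tR$, so $b(0)=c$. By Lemma~\ref{lem:twist}, $(C,F(c))$ is a specialization of
the point $(\mc C_K,\mc F_K(a))$ of $\mc Q_\gamma$.
\end{proof}

Let $\gamma^+$ and $\gamma^-$ be the even and the odd type without edges. Then
$\mc S_{g,n}=\mc Q_{\gamma^+}\sqcup\mc Q_{\gamma^-}$. We denote the closure of
$\mc Q_{\gamma^\pm}$ by $\Qb^\pm$.

\begin{Thm}\label{thm:B}
The geometric points of $\Qb$ are exactly the quasistable spin curves. Those of
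$\Qb^+$ are the even ones, and those of $\Qb^-$ are the odd ones.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:dict}(2), a type specializes to $\gamma^+$ if and only
if it is even, and to $\gamma^-$ if and only if it is odd. Apply
Proposition~\ref{prop:closure} to $\gamma^\pm$.
\end{proof}

\begin{Thm}\label{thm:C}
We have a decomposition
\[
\Qb=\coprod_{\gamma\in\mc{SPQ}_{g,n}}\mc Q_\gamma
\]
into irreducible locally closed substacks, with
$\ol{\mc Q}_\gamma=\coprod_{\gamma'\ge\gamma}\mc Q_{\gamma'}$. The connected
components of $\Qb$ are $\Qb^+$ and $\Qb^-$. Moreover:
\begin{enumerate}
\item The codimension of $\mc Q_\gamma$ in $\Qb$ is
$\#E(\Gamma)-b(\gamma)=\dim\lambda_\gamma$. Thus the bijection between the
strata of $\Qb$ and the cells of $Q^\trop_{g,n}$ exchanges codimension and
dimension, and it reverses the inclusions of closures.
\item $\mc Q_\gamma$ has codimension $1$ if and only if either
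$\#V(\Gamma)=\#E(\Gamma)=1$, or $\#V(\Gamma)=2$ and $P=\E=\emptyset$.
\item The map $\Qb^+\ra\Mb$ fails to be finite over a curve $C$ if and only if
$C$ is a union of two connected subcurves meeting in $\delta\ge2$ nodes. The
same holds for $\Qb^-$, with $2\le\delta\le g$. In particular, $\Qb$ and
$\Qb^+$ are finite precisely over the tree-like curves, and $\Qb^\pm$ is not
isomorphic to $\Sgn^\pm$ over $\Mb$.
\end{enumerate}
\end{Thm}

\begin{proof}
The decomposition, the irreducibility and the closures are given by
Theorem~\ref{thm:B}, Lemma~\ref{lem:glue} and Proposition~\ref{prop:closure}.
The complement of $\mc Q_\gamma$ in its closure is the finite union of the
$\ol{\mc Q}_{\gamma'}$ with $\gamma'>\gamma$. So $\mc Q_\gamma$ is locally
closed, and we give it the reduced structure. The closed sets $\Qb^\pm$ are
irreducible and disjoint, so they are the connected components.

By Lemma~\ref{lem:glue}, $\dim\mc Q_\gamma=3g-3+n-\#E(\Gamma)+b(\gamma)$.
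Together with Theorem~\ref{thm:A} and the description of the faces of
$\lambda_\gamma$, this proves (1).

The codimension can be rewritten as $\#P+\#\E+\#V(G)-1$. It equals $1$ in two
cases. In the first, $\#V(G)=2$ and $P=\E=\emptyset$. In the second,
$\#V(G)=1$ and $\#P+\#\E=1$. Then $A=\emptyset$, so $\Gamma$ has a single edge.
This edge is a loop, because $P$ has even degrees and $G$ has one vertex.
Conversely, a graph with one vertex and one edge always gives the second case.
This proves (2).

For (3), call a set of edges a \emph{bond} if it consists of all the edges
between two complementary sets of vertices, each spanning a connected subgraph.
If a bond has $\delta$ edges and its sides have genera $g_1,g_2$, then
$g=g_1+g_2+\delta-1$. The maps in (3) are proper, so we must decide when the
fiber over $C$ has positive dimension.

Suppose it does. By Lemma~\ref{lem:glue}, $b(\gamma)>0$ for some $\gamma$ of
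the given parity on the dual graph $\Gamma$ of $C$. Then $G$ has a cycle which
is not a loop, and hence a bond with $\delta\ge2$ edges. This is also a bond of
$\Gamma$. If $\gamma$ is odd, some vertex of $G$ has positive weight, so
$g_1+g_2\ge1$ and $\delta\le g$.

Conversely, given a bond with $\delta\ge2$ edges, contract its two sides to get
a graph $\Gamma_0$. On $\Gamma_0$, take $P=\emptyset$ and let $A$ consist of
the $\delta$ arrows leaving $u_0$. There is always an even sign function, and
there is an odd one if $\delta\le g$. The resulting stratum has fibers of
dimension $\delta-1>0$ over $\mc M_{\Gamma_0}$. Since $C$ lies in the closure
of $\mc M_{\Gamma_0}$, the fiber over $C$ has positive dimension by upper
semicontinuity.

Finally, a curve is tree-like if and only if its graph has no bond with
$\delta\ge2$. Bonds with $\delta=2\le g$ do occur: join a curve of genus $g-1$
at two points to a rational curve carrying the markings. So neither $\Qb^+$ nor
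$\Qb^-$ is finite over $\Mb$, whereas $\Sgn$ is.
\end{proof}

\begin{Rem}\label{rem:binary}
In \cite[Theorem 7.17(1)]{APT}, the odd component is also said to be finite
only over tree-like curves. This needs the adjustment made in (3). Let $C$
consist of two smooth rational curves meeting in $g+1$ points, so that $C$ is
not tree-like. If $P=\emptyset$, all the weights of $G$ vanish and the type is
even. If $P\ne\emptyset$, then $G$ has one vertex and $b(\gamma)=0$. Hence the
fiber of $\Qb^-$ over $C$ is finite.
\end{Rem}

\end{document}
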